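# The Galois group of a general exponential polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two problems on the infinitely many zeros of an exponential polynomial $\sum c_{\lambda,j}z^je^{\lambda z}$ with prescribed support and varying coefficients. The first is to find the group of permutations of the zeros induced by loops of coefficients. We show that this group is dense in the infinite symmetric group unless the support lies in an arithmetic progression. We compute the group itself for all *tame* supports, which include those with no three collinear points and those with frequencies in a lattice. The second problem is to find the braid monodromy group. We solve it for all tame exponential sums with non-collinear frequencies. For a general sum whose frequencies span a convex $m$-gon, the two groups are the Houghton group $H_m$ and its braided version.

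## 1. Introduction

### 1.1. Problem 1

Consider the exponential polynomial
$$f_c(z):=\sum_{a\in A}c_a\,e_a(z),\qquad e_a(z):=z^je^{\lambda z}\quad\text{for } a=(\lambda,j),$$
where the *support* $A\subset\mathbb C\times\mathbb Z_{\ge0}$ is finite and $c\in\mathbb C^A$. We assume that $A$ has at least two distinct *frequencies* $\lambda$, and a point with $j=0$. The *rank* of $A$ is the rank of the group generated by the differences of its points.

When $c$ runs along a loop, the zeros of $f_c$ are permuted. As in the algebraic case [Ha], we call the resulting group the *Galois group* $G_A$. Its closure is the invariant used in topological Galois theory [Kh].

For ordinary polynomials with prescribed support, the group was found by Dvornicich and Zannier [DZ]. Esterov and Lang [EL1] computed the braid monodromy, which also settles the case of polynomials in $e^z$. Beyond this periodic case, we know only of results on individual equations, such as $\tan x-x=a$ in [KMZ] and $x^x=a$ in [KZ]. Here we treat arbitrary supports.

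The answer depends on the following combinatorics. Let $\Delta\subset\mathbb C$ be the convex hull of the frequencies, with its sides oriented counterclockwise. A segment is regarded as having two opposite sides. Over each side $\sigma$, take the upper boundary of the convex hull of $A\cap(\sigma\times\mathbb R)$. These broken lines form a closed polygonal line, whose vertices and oriented segments we call the *vertices* and *edges* of $A$.

An edge $E$ from $v$ to $v'$ is *rational* if $A\cap E\subset v+\mathbb Z\,(v'-v)/d$ for some integer $d\geq1$. Let $d_E$ be the least such $d$, and put $d_E:=1$ if $E$ is not rational. Write the points of $A\cap E$ as $a=v+s_a(v'-v)/d_E$, and set
$$F_E(w):=\sum_{a\in A\cap E}c_ae^{s_aw}.$$
If $E$ is rational, then $F_E(w)=g_E(e^w)$ for a polynomial $g_E$ of degree $d_E$ whose exponents are coprime. We say that $A$ is *tame* if all its edges are rational.

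Let $\mathscr B_\infty\subset\mathbb C^A$ be the hypersurface where a vertex coefficient vanishes or some $g_E$ has a multiple root. Let $\mathscr B_0$ be the set where $f_c$ has a multiple zero, and put
$$\Omega:=\mathbb C^A\setminus(\mathscr B_0\cup\mathscr B_\infty).$$
We will see that $\Omega$ is path-connected and that the zeros can be followed along any path in it. Fix $c_0\in\Omega$ and let $Z$ be the zero set of $f_{c_0}$. Then $G_A$ is the group of permutations of $Z$ induced by loops in $\Omega$.

**Theorem 1.1.** *If $A$ has rank at least $2$, then $G_A$ is transitive on ordered $r$-tuples of distinct zeros for every $r$. Equivalently, it is dense in the symmetric group of $Z$.*

**Corollary 1.2.** *If $A$ has rank at least $2$, the zeros of $f_c$, viewed as germs at $c_0$, are algebraically independent over the field of all meromorphic functions on $\mathbb C^A$.*

Nevertheless, $G_A$ is in general much smaller than the symmetric group. To see why, let $A$ be tame. For an edge $E$ with $v'-v=(\mu,k)$, use the coordinate
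$$w_E(z):=(\mu z+k\log z)/d_E$$
near the ray $i\bar\mu\,\mathbb R_{>0}$, and let $W_E$ be the zero set of $F_E$. Up to finitely many exceptions, the points of $Z$ correspond to the points $w\in W_E$ with $\operatorname{Im}w>0$, where $E$ runs over all edges (Corollary 2.2).

Let $\Gamma$ be the group of tuples $\gamma=(\gamma_E)$, where $\gamma_E$ is a permutation of $W_E$ commuting with $w\mapsto w+2\pi i$. If $\Delta$ is a segment, each edge $E$ comes with its opposite $\bar E$. In that case $W_{\bar E}=-W_E$, and we require $\gamma_{\bar E}(-w)=-\gamma_E(w)$. A permutation of $Z$ is *asymptotic to* $\gamma$ if it agrees with $\gamma$ outside a finite set. Let $\mathfrak S_A$ be the group of permutations of $Z$ that are asymptotic to some element of $\Gamma$.

**Theorem 1.3.** *Let $A$ be tame. Then the Galois group $G_A$ is:*

*– the group $\mathfrak S_A$, if $A$ has rank at least $2$;*

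*– the subgroup of $\mathfrak S_A$ preserving the partition of $Z$ into level sets of $ze^{\mu z/k}$, if the differences of $A$ generate $\mathbb Z\cdot(\mu,k)$ with $k>0$;*

*– the group $\Gamma\simeq\mathbb Z\wr\mathfrak S_{d_E}$ acting on $Z=\mu^{-1}W_E$, if the differences of $A$ generate $\mathbb Z\cdot(\mu,0)$.*

Supports of rank $1$ are always tame, so the two theorems together cover every support. The last item follows from [EL1] and is included for completeness.

**Remark 1.4.** **1.** The Houghton group $H_M$ consists of the permutations of $\{1,\dots,M\}\times\mathbb N$ that are eventually translations on each of the $M$ rays [Ho]. If $A$ is tame and $\Delta$ is a polygon, the theorem gives
$$G_A\simeq H_M\rtimes\prod_E\mathfrak S_{d_E},\qquad M:=\sum_Ed_E.$$
For instance, $c_0+c_1e^z+c_2e^{iz}$ has Galois group $H_3$.

**2.** The support of the characteristic function $z+a+\sum b_je^{-\tau_jz}$ of a delay equation gives $H_2$, for any positive delays $\tau_j$. The support of Kepler's equation $z-\varepsilon\sin z=t$ gives an extension of $\mathbb Z^2$ by the group of all finitely supported permutations.

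**3.** Without tameness, $G_A$ need not contain the finitely supported permutations. Let $A\subset\mathbb R\times\{0\}$ have rank at least $2$, and choose real $t_n\to\infty$ with $e^{i\lambda t_n}\to1$ for all frequencies. If $z(t)$ is the trajectory of a zero along a loop, Rouché's theorem gives trajectories close to $z(t)+it_n$. Hence every nontrivial element of $G_A$ moves infinitely many zeros.

### 1.2. Problem 2

Now let $A\subset\mathbb C\times\{0\}$ be tame, with $\Delta$ a polygon. Along a smooth loop in $\Omega$, the zeros stay uniformly separated and move with bounded speed. Their motion is therefore induced by a bounded time-dependent vector field on $\mathbb C$. Such fields form a convex set, so the time-one flow gives a well-defined mapping class of $(\mathbb C,Z)$. These classes form the *braid monodromy group* $B_A$, which maps onto $G_A$.

After a small displacement of the far zeros, we may assume that they are exactly the far points of the sets $W_E$. Let $B_d^\star$ be the braid group on $d$ strands in $\mathbb C^\star$. A braid $\beta_E\in B^\star_{d_E}$, based at the roots of $g_E$, is represented by the end of a compactly supported isotopy of $\mathbb C^\star$. This lifts to a diffeomorphism of the $w$-plane that is the identity for large $|\operatorname{Re}w|$.

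A mapping class is *asymptotic to* $(\beta_E)$ if it has a representative that, outside a compact set, equals these lifts on half-strips around the rays and the identity elsewhere. Let $\mathfrak B_A$ be the group of all classes asymptotic to some tuple. It contains the group $B_\infty$ of compactly supported classes.

**Theorem 1.5.** *Let $A\subset\mathbb C\times\{0\}$ be tame and not contained in a real line. Then $B_A=\mathfrak B_A$.*

Suppose that $\Delta$ is an $m$-gon whose sides contain no frequencies other than their ends. Then $\mathfrak B_A$ is generated by $B_\infty$ and the shifts from one ray to another. It is the braided Houghton group of Degenhardt [De], in the mapping class description of Funar [Fu].

### 1.3. Discussions

**1.3.1. Topology versus differential algebra.** The insolvability of many transcendental equations can be proved algebraically, as in [Ro]. Jaoui and Kirby [JK] use the Ax–Schanuel theorem to show that the solutions of Kepler's equation are algebraically independent over the rational functions. These methods do not say which permutations come from analytic continuation. Monodromy also gives independence over all meromorphic functions, as in Corollary 1.2.

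**1.3.2. On the methods.** The distribution of zeros in Lemma 2.1 is classical [BC, Chapter 12], and we prove the uniform version that we need. Section 2.3 adapts Harris's criterion of double transitivity plus a transposition [Ha]. From [EL1, EL2] we take Theorem 2.3 below, the index given by the product of the roots, and the idea of reducing braid computations to trinomials. The comb domain in Section 3.3 is of MacLane–Vinberg type [EY], and the gluing in Section 3.4 is modelled on Viro's patchworking.

**1.3.3. What is not determined.** For supports that are not tame, we find only the closure of $G_A$. We do not compute $B_A$ for such supports, or when powers of $z$ occur.

## 2. Proofs for Problem 1

Write $e(z):=(e_a(z))_{a\in A}$. This vector is never zero.

Call a subset of a complex manifold *thin* if it is covered by countably many holomorphic images of manifolds of smaller dimension. In a chart, the real cone over a thin set from any point has measure zero. Hence a path can be perturbed, with its ends fixed, so that its interior avoids a given thin set.

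The set $\mathscr B_0$ is thin. Indeed, $e(z)$ and $e'(z)$ are independent outside a discrete set of values of $z$. There the equations $f_c(z)=f_c'(z)=0$ define a manifold of dimension $|A|-1$. Each remaining $z$ contributes a subset of a hyperplane. In particular, $\Omega$ is path-connected, and $G_A$ does not depend on $c_0$ up to conjugation.

### 2.1. Obstructions

For large $T$, define the half-strips
$$S_E(C,T):=\{z:\ |\operatorname{Re}w_E(z)|\le C,\ \operatorname{Im}w_E(z)\ge T\}.$$
Since $w_E'\to\mu/d_E\neq0$, the function $w_E$ is a coordinate on $S_E(C,T)$.

**Lemma 2.1.** *Let $Q\subset\mathbb C^A$ be a compact set on which no vertex coefficient vanishes.*

*1. If $E$ starts at $v$, then $f_c/e_v-F_E\circ w_E$ tends to $0$ at infinity in $S_E(C,T)$, uniformly in $c\in Q$. The half-strips are pairwise disjoint for large $T$.*

*2. There is $C$ such that, for every $T$, the zeros of the $f_c$ with $c\in Q$ that lie outside the half-strips form a bounded set.*

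*Proof.* 1. On the half-strip, $\operatorname{Re}(\mu z)=-k\log|z|+O(1)$, so $z$ is within $O(\log|z|)$ of the ray. If the frequency of $a$ is not on the side of $\Delta$ below $E$, then $e_a/e_v$ is exponentially small. Otherwise $a=v+(s\mu,l)$ with $s$ real, and
$$\log|e_a/e_v|=(l-sk)\log|z|+O(1).$$
The coefficient $l-sk$ is negative unless $a\in E$. The terms with $a\in E$ add up to $e_v\cdot F_E\circ w_E$. Finally, distinct half-strips have distinct dominant monomials or opposite directions.

2. Choose $C$ such that all $|F_E|$ are bounded below by a positive constant for $|\operatorname{Re}w|\ge C$ and $c\in Q$. Let $z_n\to\infty$ be zeros of $f_{c_n}$, with $c_n\in Q$. It suffices to find a subsequence in one half-strip. We pass to subsequences freely. Note that no single vertex monomial can dominate all the others at $z_n$.

Let $z_n/|z_n|\to\theta$. Only the frequencies maximising $\operatorname{Re}(\lambda\theta)$ matter. If there were just one, its top monomial would dominate. So they lie on a side of $\Delta$, of direction $\mu$, and $\theta\in i\bar\mu\,\mathbb R_{>0}$.

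For $a=(\lambda_0+s\mu,j)$, the quantity $\log|e_a(z_n)|$ equals $sX_n+jY_n$ up to a common term, where $X_n:=\operatorname{Re}(\mu z_n)$ and $Y_n:=\log|z_n|$. If $X_n/Y_n\to\pm\infty$, a vertex dominates. So $X_n/Y_n$ has a finite limit $\rho$, and $s\rho+j$ is maximal along an edge $E$. If $\operatorname{Re}w_E(z_n)\to\pm\infty$, an end of $E$ dominates. So $\operatorname{Re}w_E(z_n)$ is bounded. By item 1, we get $F_E(w_E(z_n))\to0$, and hence $|\operatorname{Re}w_E(z_n)|\le C$ for large $n$. ∎

**Corollary 2.2.** *1. Along a path on which no vertex coefficient vanishes, a continuously moving zero stays bounded. In particular, a path in $\Omega$ induces a bijection between the zero sets at its ends.*

*2. Let $A$ be tame and let $c$ range over a compact set disjoint from $\mathscr B_\infty$. Outside a bounded set, the zeros of $f_c$ are simple, and they correspond bijectively to the points of the sets $W_E$ with large imaginary part. In the coordinate $w_E$, the distance between corresponding points tends to $0$ uniformly in $c$.*

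*Proof.* 1. Fix a point $c_1$ of the path. For each $E$, choose a line $\operatorname{Im}w=t_0$ on which $F_E$ has no zero at $c_1$. By Dirichlet's approximation theorem, there are $t_n\to+\infty$ with $e^{is_at_n}\to e^{is_at_0}$ for all $a\in A\cap E$. By Lemma 2.1, for $c$ near $c_1$ and $n$ large, $f_c$ has no zero on the cross-cuts $\operatorname{Im}w_E=t_n$ of the half-strip. These cross-cuts confine each zero to a bounded set.

A bounded moving zero has a limit, since its cluster set is connected and consists of zeros. In $\Omega$ this limit is a simple zero, so the continuation goes on.

2. This follows from Lemma 2.1 and Rouché's theorem, because $F_E$ is periodic with simple zeros. ∎

Let $A$ be tame. A loop in $\Omega$ moves the roots of $g_E$ along a braid $\beta_E\in B^\star_{d_E}$, and so induces a permutation $\gamma_E$ of $W_E$. By Corollary 2.2, its monodromy on $Z$ is asymptotic to $(\gamma_E)$. Thus
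$$G_A\subset\mathfrak S_A.$$

There is one more constraint. Define
$$\operatorname{ind}\gamma_E:=\frac1{2\pi i}\sum_w(\gamma_E(w)-w)\in\mathbb Z,$$
where $w$ runs over representatives of $W_E$ modulo $2\pi i$. This is the net number of points that $\gamma_E$ carries upwards across a horizontal line. A permutation of $Z$ preserves the cardinality of the finite set of zeros below high cross-cuts of the half-strips. If it is asymptotic to $\gamma$, we therefore have
$$\sum_E\operatorname{ind}\gamma_E=0.\tag{1}$$
When $\Delta$ is a segment, (1) holds for all $\gamma\in\Gamma$, since opposite edges cancel.

### 2.2. The monodromy at infinity

The *index* of a braid in $B_d^\star$ is the winding number of the product of its points. The natural map $B^\star_{d_E}\to\mathbb Z\wr\mathfrak S_{d_E}$ is surjective and preserves the index. We use the following result.

**Theorem 2.3** ([EL2, §3.1], refining [EL1]). *Let $\{0,d\}\subset S\subset\{0,\dots,d\}$ with $\gcd S=1$. Consider the polynomials with exponents in $S$, simple roots, and prescribed nonzero constant and leading coefficients. Their braid monodromy group is the group of all braids of index $0$ in $B_d^\star$.*

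**Proposition 2.4.** *Let $A$ be tame. Every $\gamma\in\Gamma$ satisfying (1) is induced by a loop in $\Omega$. If $\Delta$ is a polygon, so is every tuple of braids $(\beta_E)$ of total index $0$.*

*Proof.* It suffices to find loops avoiding $\mathscr B_\infty$, since they can be perturbed into $\Omega$.

By Vieta's formula, the index on the edge from $v$ to $v'$ is the winding number of $c_v/c_{v'}$. The winding numbers of the vertex coefficients can be prescribed freely. If $\Delta$ is a polygon, the edges form a cycle, and we obtain every vector of indices with sum $0$. If $\Delta$ is a segment, the unoriented edges form a chain, and we obtain arbitrary indices on them.

It remains to realise a braid of index $0$ on one unoriented edge, together with trivial braids on the others. Vary only the coefficients interior to this edge and apply Theorem 2.3. ∎

### 2.3. Transpositions

In this subsection $A$ has rank at least $2$, so $|A|\ge3$. It need not be tame.

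**Lemma 2.5.** *The set $R$ of pairs $z\ne z'$ such that $e(z)$ and $e(z')$ are proportional is countable.*

*Proof.* Let $D$ be the group generated by the differences of $A$. If $D\subset\mathbb C\times\{0\}$, a pair in $R$ would give $(z-z')D\subset2\pi i\mathbb Z$, which is impossible in rank at least $2$.

Otherwise $z,z'\neq0$, and $(z/z')^ke^{\mu(z-z')}=1$ for all $(\mu,k)\in D$. The group $D$ contains a nonzero element with $k=0$, which leaves countably many values of $z-z'$. For each of them, an element with $k\ne0$ leaves finitely many values of $z$. ∎

**Lemma 2.6.** *The group $G_A$ is doubly transitive.*

*Proof.* Choose $c_0$ outside the countably many hyperplanes $f_c(z)=0$ with $(z,z')\in R$. The pairs $(z,z')$ with $e(z)$ and $e(z')$ independent form a connected open subset of $\mathbb C^2$. Over it, the equations $f_c(z)=f_c(z')=0$ define a vector bundle, which is a connected manifold of dimension $|A|$.

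Remove the proper analytic subset where $z$ or $z'$ is a multiple zero. What remains is connected and projects to $\mathbb C^A$ by a local biholomorphism. The preimage of $\mathbb C^A\setminus\Omega$ is therefore thin. Any two points over $c_0$ are thus joined by a path lying over $\Omega$. ∎

Let $J$ be the set of pairs $(c,z)$ such that $z$ is a zero of $f_c$ of multiplicity exactly $2$, and $e(z)$, $e'(z)$ are independent. It is an open subset of a vector bundle over an open subset of the $z$-line. It is nonempty, because the Wronskian of three distinct monomials is not identically zero.

**Lemma 2.7.** *For almost every $(c,z)\in J$, the point $z$ is the only multiple zero of $f_c$, and $c\notin\mathscr B_\infty$.*

*Proof.* Differentiating $f_c(z)=f'_c(z)=0$ shows that $J\to\mathbb C^A$ is an immersion with tangent hyperplane $\{\dot c: f_{\dot c}(z)=0\}$.

The triples $(c,z,z')$, where $z'\ne z$ is another multiple zero, form an analytic set. Suppose that its image in $J$ has positive measure. By Sard's theorem applied to its strata, $z'$ can then be chosen holomorphically on an open subset of $J$. Differentiating $f_c(z')=0$ gives $f_{\dot c}(z')=0$ on the same tangent hyperplane, so $(z,z')\in R$. This contradicts Lemma 2.5, as $z$ is an open map on $J$.

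Each component of $\mathscr B_\infty$ is defined by an equation in the coefficients of one vertex or one rational edge. If an open subset of $J$ mapped into it, the normal vector $e(z)$ would be supported on that vertex or edge. For $z\neq0$, no entry of $e(z)$ vanishes. So $A$ would have rank at most $1$. ∎

**Lemma 2.8.** *Let $A$ have any rank, and suppose that $c^*\notin\mathscr B_\infty$ and that $f_{c^*}$ has exactly one multiple zero $z^*$, which is double. Then the closure of $G_A$ contains the transposition of the two zeros that collide at $z^*$. If $A$ is tame, this transposition belongs to $G_A$.*

*Proof.* Join $c_0$ to $c^*$ by a path lying in $\Omega$ except for its end. By Corollary 2.2, every zero has a limit at $c^*$. Exactly two zeros $p,q\in Z$ tend to $z^*$.

Let $X\subset Z\setminus\{p,q\}$ be finite. On a small ball $U$ around $c^*$, the continuations of the zeros in $X$ are single-valued. The squared difference $\delta$ of the two zeros near $z^*$ is holomorphic on $U$. It has nonzero differential at $c^*$, because $e(z^*)\ne0$.

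Follow the path until it stays in $U$, run along a loop in $U\cap\Omega$ on which $\delta$ winds once around $0$, and return. This exchanges $p$ and $q$ and fixes $X$. If $A$ is tame, Corollary 2.2 allows us to take $X=Z\setminus\{p,q\}$. ∎

### 2.4. Proof of Theorem 1.1 and Corollary 1.2

By Lemmas 2.7 and 2.8, the closure of $G_A$ contains a transposition. By Lemma 2.6, it contains all transpositions. This proves the theorem.

Suppose that a polynomial with meromorphic coefficients vanishes on $r$ distinct zeros. By analytic continuation and the theorem, it vanishes on every $r$-tuple of distinct zeros. The zeros form an infinite subset of the field of meromorphic germs at $c_0$, so the polynomial is zero. ∎

### 2.5. Proof of Theorem 1.3

Let $A$ have rank at least $2$. By Lemmas 2.6–2.8, the group $G_A$ contains all finitely supported permutations. Any $\sigma\in\mathfrak S_A$ is asymptotic to some $\gamma$ satisfying (1). By Proposition 2.4, some element of $G_A$ is asymptotic to the same $\gamma$, and so differs from $\sigma$ by a finitely supported permutation. Hence $G_A=\mathfrak S_A$.

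Now let $A$ have rank $1$. Then $f_c=e^{\lambda_0z}g(u)$, where $u:=z^ke^{\mu z}$ and $g$ is the polynomial of the only edge. If $k=0$, the statement is Proposition 2.4.

Assume $k>0$, and call *blocks* the level sets of $\eta:=ze^{\mu z/k}$ in $Z$. They are infinite. The monodromy permutes them, because on $\Omega$ the polynomial $g(\eta^k)$ has simple roots in $\eta$. By the argument of the first paragraph, it suffices to show that $G_A$ contains every transposition inside a block.

The function $u$ has a single nonzero critical point $-k/\mu$, and it is nondegenerate. Choose $g$ with simple nonzero roots, one of which is $u(-k/\mu)$. Lemma 2.8 then gives a transposition inside a block.

It remains to see that $G_A$ is transitive on ordered pairs of distinct zeros lying in a common block. Put $\zeta:=\mu z/k$. The pairs $\zeta\ne\zeta'$ with $\zeta e^\zeta=\zeta'e^{\zeta'}$ are parametrised by $t:=\zeta-\zeta'\in\mathbb C\setminus2\pi i\mathbb Z$, through $\zeta=t/(1-e^t)$. They form a connected curve. Over this curve, the single equation $f_c(z)=0$ defines a connected manifold of dimension $|A|$. We conclude as in Lemma 2.6. ∎

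## 3. Proofs for Problem 2

Throughout this section, $A\subset\mathbb C\times\{0\}$ is tame and $\Delta$ is a polygon. We identify $A$ with its set of frequencies. Its rank is at least $2$.

### 3.1. Obstructions

**Lemma 3.1.** *We have $B_A\subset\mathfrak B_A$, with equality if $B_\infty\subset B_A$.*

*Proof.* Consider a loop in $\Omega$ with edge braids $(\beta_E)$. By Corollary 2.2, small displacements depending only on $c$ identify the far zeros with the far points of the moving sets $W_E$. Outside a compact set, we may thus move the zeros by the lifts of the isotopies defining the $\beta_E$. So the monodromy is asymptotic to $(\beta_E)$.

Conversely, let a class be asymptotic to $(\beta_E)$. The total index is $0$ by (1). By Proposition 2.4, we may compose with an element of $B_A$ and assume that all $\beta_E$ are trivial. Far out in each half-strip, the class is then given by the flow of a periodic vector field vanishing on $W_E$. Cut these fields off below a large height and undo their flow, which is isotopic to the identity relative to $Z$. This gives a compactly supported representative. ∎

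### 3.2. Reductions

An *arc* for $f_c$ is an embedded segment whose ends are simple zeros of $f_c$ and which contains no other zero. An arc is *vanishing* if there are a path $c(t)$ in $\mathbb C^A$ starting at $c$, and a continuous family of arcs for $f_{c(t)}$ starting at the given arc, which shrinks as $t\to1$ to a zero of $f_{c(1)}$ of multiplicity exactly $2$.

The path may leave $\Omega$. Being vanishing is therefore preserved by any continuous deformation of $c$ and the arc, and by enlarging the support. It is also preserved by affine changes of $z$ and by multiplying $f_c$ by an exponential.

**Lemma 3.2.** *The half-twist along a vanishing arc for $f_{c_0}$ belongs to $B_A$.*

*Proof.* Let the family $\alpha_t$ shrink to $z^*$. Choose a small disc $D$ around $z^*$, and a ball $U$ around $c(1)$ on which $f_c$ has exactly two zeros in $\bar D$, both interior. Choose $t_1<1$ with $c(t_1)\in U$ and $\alpha_{t_1}\subset D$. Perturb the path on $[0,t_1]$ into $\Omega$, carrying the arcs along.

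By Lemma 2.7, there is $c^*\in U\setminus\mathscr B_\infty$ whose only multiple zero is double and lies in $D$. Continue the path in $U\cap\Omega$ to a point near $c^*$, and run along the small loop of Lemma 2.8. All other zeros are single-valued on a ball around $c^*$. So the monodromy of the small loop is the half-twist along the arc in $D$, which is unique up to isotopy. Transported back to $c_0$, this arc becomes $\alpha_0$. ∎

**Lemma 3.3.** *Let $\Theta\subset\mathbb C$ be a properly embedded, locally finite tree with vertex set $Z$. The half-twists along its edges generate $B_\infty$.*

*Proof.* Let $K$ be a closed disc meeting $Z$. Choose a finite subtree $\Theta'$ containing all the edges that meet $K$. Enlarge it so that the forest $\Theta''$ spanned by the remaining vertices has no finite component.

Then $\Theta''\cup\{\infty\}$ is connected. Hence the component $O$ of $\mathbb C\setminus\Theta''$ containing $K\cup\Theta'$ is an open disc. The zeros in $O$ are exactly the vertices of $\Theta'$. The half-twists along the edges of a planar spanning tree generate the braid group of a disc [Se]. So they generate every class supported in $K$. ∎

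It now suffices to find, for one $c\in\Omega$, such a tree made of vanishing arcs.

### 3.3. Trinomials

**Proposition 3.4.** *Let $f$ be a sum of three exponentials with non-collinear frequencies, nonzero coefficients and simple zeros. Then every arc for $f$ is vanishing.*

*Proof.* After an affine change of $z$ and multiplication by an exponential, we have
$$f=h_\mu(z)-e^s,\qquad h_\mu(z):=e^{\mu z}\cos z,\qquad\operatorname{Re}\mu<0.$$
Let $M_\mu$ be the set of $s\in\mathbb C$ for which all zeros are simple. It suffices to show that the braid monodromy over $M_\mu$ contains $B_\infty$. Indeed, $h_\mu$ has nondegenerate critical points, so vanishing arcs exist. They are permuted by the monodromy, and $B_\infty$ is transitive on isotopy classes of arcs.

*Step 1: reduction to $\mu=-1$.* The critical points of $h_\mu$ are $\arctan\mu+\pi\mathbb Z$. Hence
$$M_\mu=\mathbb C\setminus\big(s_\mu+\pi(\mu+i)\mathbb Z+2\pi i\mathbb Z\big),$$
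where $s_\mu$ is holomorphic on the half-plane $\operatorname{Re}\mu<0$. The removed set is a translate of a lattice, so the $M_\mu$ form a trivial bundle $M$ over this half-plane.

The estimates of Lemma 2.1 are locally uniform in $\mu$. Along a smooth path in $M$, the zeros thus stay uniformly separated, and $h_\mu/h_\mu'$ is bounded on them. Since
$$dz=(h_\mu/h'_\mu)(ds-z\,d\mu),$$
they move with speed $O(1+|z|)$. Vector fields of linear growth are complete, so braid monodromy is defined over all of $M$. Each inclusion $M_\mu\subset M$ is a homotopy equivalence, and homeomorphisms of $\mathbb C$ preserve $B_\infty$. We may therefore take $\mu=-1$.

*Step 2: a comb domain.* Put $h:=e^{-z}\cos z$. Its critical points are $x_k:=k\pi-\pi/4$, with distinct real critical values $y_k:=h(x_k)$. On the upper half-plane $\mathbb H$, consider
$$L(z):=\log h(z)=-(1+i)z+\log\frac{1+e^{2iz}}2,$$
with the principal branch on the right. The derivative $L'=-1-\tan z$ has negative imaginary part. Since $\mathbb H$ is convex, $L$ is injective.

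On the interval $(k\pi-\pi/2,\,k\pi+\pi/2)$ we have $\operatorname{Im}L=-k\pi$. The real part increases from $-\infty$ to $\log|y_k|$ at $x_k$, and then decreases to $-\infty$. Moreover, $L(z)\to\infty$ when $z\in\overline{\mathbb H}$ tends to $\infty$ or to a zero of $\cos z$. It follows that $L$ maps $\mathbb H$ conformally onto the plane with the slits
$$\{\operatorname{Im}w=-k\pi,\ \operatorname{Re}w\le\log|y_k|\},\qquad k\in\mathbb Z,$$
removed.

The horizontal ray prolonging the $k$-th slit pulls back to a curve from $x_k$ to $\infty$. Together with its complex conjugate, it forms a properly embedded line $\ell_k$ through $x_k$. These lines are disjoint and locally finite. They cut $\mathbb C$ into strips $P_k$, where $P_k$ lies between $\ell_k$ and $\ell_{k+1}$. The function $h$ maps the two non-real halves of $P_k$ conformally onto the two half-planes bounded by $\mathbb R$. Hence $h=i$ has exactly one solution $\zeta_k$ in each $P_k$, and no others.

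*Step 3: the arcs.* The straight segment from $i$ to $y_k$ has lifts starting at $\zeta_{k-1}$ and at $\zeta_k$. They lie in $P_{k-1}$ and $P_k$ respectively, except for their common end $x_k$. Their union is an arc $\alpha_k$, which shrinks to $x_k$ as $e^s$ runs along the segment. Since $x_k$ is the only critical point over $y_k$, following the segment, encircling $y_k$ and returning gives the half-twist along $\alpha_k$.

Distinct segments meet only at $i$. So the arcs $\alpha_k$ form a properly embedded line through all the zeros of $h-i$. Lemma 3.3 concludes the proof. ∎

### 3.4. Proof of Theorem 1.5

Let $V$ be the set of vertices of $\Delta$. Choose generic real numbers $(\eta_v)_{v\in V}$. The corner locus $\mathcal T$ of the function
$$\max_{v\in V}\big(\operatorname{Re}(vz)+\eta_v\big)$$
is a connected trivalent graph. It is a tree, because all its complementary regions are unbounded. For $T>0$ and $|\theta_v|=1$, consider
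$$f:=\sum_{v\in V}\theta_ve^{T\eta_v}e^{vz}.$$
Its edge polynomials are binomials, so its coefficients lie outside $\mathscr B_\infty$.

*Along the edges of $T\mathcal T$.* Take the difference between the largest and the third largest of the functions $\operatorname{Re}(vz)+\eta_v$. It is piecewise linear and vanishes only at the vertices of $\mathcal T$. It grows linearly at infinity, since no three points of $V$ are collinear. So it is at least $\varepsilon$ times the distance to the set of vertices, for some $\varepsilon>0$.

Rescale by $T$. Outside the discs of radius $\rho$ around the vertices of $T\mathcal T$, the function $f$ is the sum of its two largest terms, up to an error $O(e^{-\varepsilon\rho})$ times the largest one. This estimate is uniform in $T$ and $\theta$. Fix $\rho$ large. By Rouché's theorem, the zeros of $f$ outside the discs are simple. Along each edge of $T\mathcal T$, they are close to the arithmetic progression of zeros of the corresponding binomial. Join consecutive zeros by straight segments.

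Let $u\in V$ label a region adjacent to an edge. A full turn of $\theta_u$ slides this progression by one step, and so deforms each segment on the edge into the next one. Therefore, if one segment on an edge is vanishing, then all of them are.

*Near the vertices of $T\mathcal T$.* Let $p$ be a vertex of $\mathcal T$, and let $V_p\subset V$ label the three regions meeting at $p$. Choose $\theta$ so that all the trinomials
$$f_p:=\sum_{v\in V_p}\theta_ve^{vz}$$
have simple zeros. By Dirichlet's theorem, we can let $T\to\infty$ along a sequence on which $e^{iT\operatorname{Im}(vp)}\to1$ for all $v$ and $p$. After division by a positive constant, the coefficients of $f(Tp+z)$ then converge to those of $f_p$.

Choose a disc $D_p$ centred at $0$, of radius much larger than $\rho$, with no zero of $f_p$ on its boundary. It contains one of the above segments on each of the three edges at $p$. Choose also a tree in $D_p$ whose vertices are the zeros of $f_p$ in $D_p$, and which meets the three outgoing segments only at their inner ends.

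By Proposition 3.4, these finitely many arcs are vanishing for $f_p$. For large $T$, they deform into vanishing arcs for $f$ in $Tp+D_p$. Moreover, all zeros of $f$ in this disc are simple.

Thus the coefficients of $f$ lie in $\Omega$. The trees in the discs, together with the segments along the edges, form a properly embedded tree of vanishing arcs whose vertices are all the zeros of $f$. By Lemmas 3.2 and 3.3, we have $B_\infty\subset B_A$. Lemma 3.1 now gives $B_A=\mathfrak B_A$. ∎
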